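\documentclass[letter,10pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{Entropy power inequalities for barycenters\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the barycenter of independent random points on a Riemannian manifold. On the round sphere of dimension $n\geq 2$, we prove that the midpoint of two such points satisfies the Shannon--Stam entropy power inequality with the sharp Euclidean constant. We also prove Young's inequality for midpoints on the sphere, with the constant of Beckner and Brascamp--Lieb, for fixed exponents and all large $n$. On any closed manifold of nonnegative Ricci curvature, the entropy power inequality holds for barycenters of arbitrarily many points, up to a factor $e$. These results are counterparts, for the independent coupling, of the Riemannian Brunn--Minkowski inequalities obtained from optimal couplings.
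\end{abstract}

\section{Introduction}
Let $M$ be a closed, connected Riemannian manifold of dimension $n$, and let $\lambda_1,\dots,\lambda_m$ be positive weights with sum $1$. A \emph{barycenter} of $x_1,\dots,x_m\in M$ is a point $y$ attaining the minimum in
\begin{equation}\label{cost}
c(x_1,\dots,x_m)=\min_{y\in M}\sum_{i=1}^m\frac{\lambda_i}{2}d^2(x_i,y).
\end{equation}
Given random points $X_1,\dots,X_m$, we ask how concentrated their barycenter $\bar X$ can be. For a random point $X$ with density $f$ with respect to the Riemannian volume, we measure this by the entropy and the entropy power,
\begin{equation*}
h(X)=-\int_M f\log f,\qquad N(X)=e^{2h(X)/n}.
\end{equation*}

The answer depends on how the $X_i$ are coupled. When their joint law solves the multi-marginal optimal transport problem with cost \eqref{cost}, the situation is well understood. Kim and Pass \cite{KP}, extending McCann's theorem \cite{Mc2}, showed that if one marginal is absolutely continuous, then the optimal coupling is unique, is of Monge type, and is parametrized by the barycenter. The law of $\bar X$ is then the Wasserstein barycenter of Agueh and Carlier \cite{AC}, and $\Ric\geq0$ implies $h(\bar X)\geq\sum_i\lambda_ih(X_i)$ \cite{KP2}. For $m=2$, this is the entropic form of the Riemannian Brunn--Minkowski and Pr\'ekopa--Leindler inequalities of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}.

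The other basic coupling is the independent one, for which $\bar X$ is the sample Fr\'echet mean. In $\R^n$, it is governed by the entropy power inequality of Shannon and Stam \cite{Sh,St},
\begin{equation}\tag{\textbf{EPI}}\label{EPI}
N(\bar X)\geq\sum_{i=1}^m\lambda_i^2N(X_i),
\end{equation}
with equality for Gaussians with proportional covariances. This inequality has long been viewed as a twin of the Brunn--Minkowski inequality \cite{CC}, and both follow from the sharp Young inequality and its converse \cite{Be,BL,Lieb}. However, its known proofs use the linear structure of $\R^n$ in an essential way, and to the best of our knowledge it has not been established on any curved manifold. The related results we know of concern different operations: convolution on groups \cite{Ch,GKSW,WY}, the heat flow \cite{LL}, and coordinate marginals on the sphere \cite{CLL,BCM}. For the group operation on a compact Lie group, the entropy power inequality is in fact false \cite{Ch}.

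The purpose of this paper is to extend \eqref{EPI} to curved spaces, with the barycenter in place of the weighted sum. Our main theorem concerns the unit sphere $\Sn\subset\R^{n+1}$, where the barycenter of two points with equal weights is their geodesic midpoint.

\begin{theorem}\label{main}
Let $n\geq2$, let $X,Y$ be independent random points of $\Sn$ with finite entropies, and let $Z=(X+Y)/|X+Y|$ be their midpoint. Then
\begin{equation}\label{sphereEPI}
N(Z)\geq\frac{N(X)+N(Y)}{4},
\end{equation}
and the constant $1/4$ is optimal. More precisely, with $\theta=d(X,Y)/2$,
\begin{equation}\label{refined}
h(Z)\geq\frac n2\log\frac{N(X)+N(Y)}{4}+(n-2)\,\E\log\frac1{\cos\theta}.
\end{equation}
\end{theorem}

No assumption is made on the supports or on the regularity of the densities. Shrinking $X$ and $Y$ to a point recovers the Euclidean inequality. At the opposite extreme, when $X$ and $Y$ are uniform, the two sides of \eqref{refined} differ by at most $\log 2$ in every dimension (Corollary \ref{relative}). The same method gives Young's inequality for midpoints on $\Sn$. For fixed exponents and all large $n$, its best constant is exactly the Euclidean one (Theorem \ref{young}).

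For general manifolds and any number of points, we obtain \eqref{EPI} up to a universal factor. This factor tends to $1$ if we condition on all but a small proportion of a large sample.

\begin{theorem}\label{ricci}
Assume $\Ric\geq0$, and let $X_1,\dots,X_m$, $m\geq2$, be independent random points of $M$ with finite entropies. Their barycenter is almost surely unique, and
\begin{equation}\label{ricciEPI}
N(\bar X)\geq\Big(1-\frac1m\Big)^{m-1}\sum_{i=1}^m\lambda_i^2N(X_i)\geq\frac1e\sum_{i=1}^m\lambda_i^2N(X_i).
\end{equation}
If the $X_i$ have the same law and $\lambda_i=1/m$, then for $1\leq k\leq m$,
\begin{equation}\label{condEPI}
\exp\Big(\frac2n\,h(\bar X\,|\,X_{k+1},\dots,X_m)\Big)\geq\Big(1-\frac1m\Big)^{k-1}\frac{k}{m^2}\,N(X_1).
\end{equation}
\end{theorem}

In $\R^n$, the left side of \eqref{condEPI} equals $kN(X_1)/m^2$ for Gaussians. We expect \eqref{EPI} to hold with constant $1$ whenever $\Ric\geq0$, but we do not prove this. Our sharp results are limited to midpoints, on spheres of dimension at least two and, for \eqref{sphereEPI}, on their products.

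Our proof of Theorem \ref{main} is modeled on the transport proofs of Young's inequality by Barthe \cite{Bar} and of \eqref{EPI} by Rioul \cite{Ri}. There, each density is sent to a Gaussian by a monotone map, and the difference of the two maps serves as a coordinate on each set $\{x+y=2z\}$. On the sphere there is no Gaussian to map to. Instead, we send each density to the Gaussian surface measure of a convex hypersurface in $\R^{n+1}$, by the inverse of its Gauss map. This amounts to solving the Gaussian Minkowski problem of Huang, Xi and Zhao \cite{HXZ}. Two facts make the substitution work. First, the pairs with a given midpoint form a linear space in gnomonic coordinates, on which support functions are convex. Second, the Gaussian isoperimetric inequality gives the normalizing constant of the surface measure the right sign. Theorem \ref{ricci} has a different proof, which combines the properties of the cost \eqref{cost} found in \cite{KP,KP2} with the Euclidean Young inequality in each tangent space.

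Section 2 collects background material. The lemmas on the midpoint map are in Section 3, and Theorem \ref{main} is proved in Section 4. Section 5 treats barycenters under a Ricci curvature bound, and Section 6 extends the main argument to Young's inequality.

\section{Entropy and convex bodies}
Here we record the known results which we use.

If a random variable $U$ has density $q$, and $R\geq0$ satisfies $\int R\leq B$, then Jensen's inequality gives
\begin{equation}\label{gibbs}
\E\log\frac{R(U)}{q(U)}\leq\log B,
\end{equation}
and the positive part of the logarithm is integrable. We will apply \eqref{gibbs} after bounding $\log(R/q)$ from below by a sum of terms with integrable negative parts. All of these terms are then integrable. Note that on a closed manifold, $\log f(X)$ has integrable negative part whenever $X$ has density $f$.

For a convex function $\Phi:\R^n\to\R$, with almost everywhere defined Hessian $D^2\Phi$, and a Borel function $G\geq0$, we have \cite[Section 4]{Mc}
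\begin{equation}\label{area}
\int_{\R^n}G(\nabla\Phi)\det D^2\Phi\leq\int_{\R^n}G.
\end{equation}

Let $L\subset\R^{n+1}$ be a convex body, with support function $\phi(x)=\max_{p\in L}\langle p,x\rangle$. This function is convex and $1$-homogeneous. It is therefore twice differentiable, in the sense of Alexandrov, along the ray through almost every $x\in\Sn$. At such $x$ we set
\begin{equation*}
T(x)=\nabla\phi(x),\qquad \kappa(x)=\det\big(D^2\phi(x)|_{x^\perp}\big).
\end{equation*}
Then $T(x)$ is the unique point of $\partial L$ with outer normal $x$. The surface area measure of $L$ is the image of $\mathcal H^n|_{\partial L}$ under the Gauss map $\nu$, and its absolutely continuous part is $\kappa(x)\,dx$ \cite{Sch,Hug}.

For $p\in\R^{n+1}$ and $s>0$, put
\begin{equation*}
G_s(p)=(2\pi s^2)^{-n/2}e^{-|p|^2/2s^2}.
\end{equation*}
With this normalization, $G_s$ has integral $1$ over each hyperplane through the origin. Let $\gamma$ be the standard Gaussian measure on $\R^{n+1}$, and let $S_L$ be the image of $G_1\,\mathcal H^n|_{\partial L}$ under $\nu$. Suppose that $0$ is interior to $L$. For $\eta\in C(\Sn)$, let
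\begin{equation*}
L_\delta=\{p:\langle p,x\rangle\leq\phi(x)+\delta\eta(x)\text{ for all }x\in\Sn\}.
\end{equation*}
The variational formula of \cite[Section 3]{HXZ} states that
\begin{equation}\label{variation}
\frac{d}{d\delta}\Big|_{\delta=0}\gamma(L_\delta)=\frac1{\sqrt{2\pi}}\int_{\Sn}\eta\,dS_L.
\end{equation}
The Gaussian isoperimetric inequality \cite{Bo,ST} says that half-spaces have the least Gaussian perimeter among sets of given Gaussian measure. In particular,
\begin{equation}\label{iso}
\gamma(L)=\tfrac12\quad\Longrightarrow\quad S_L(\Sn)\geq1.
\end{equation}

Finally, for $1<p<\infty$ with conjugate exponent $p'$, let $A_p=(p^{1/p}/p'^{\,1/p'})^{1/2}$. The sharp Young inequality in $\R^n$ \cite{Be,BL} is
\begin{equation}\label{eucyoung}
\|F*G\|_r\leq(A_pA_qA_{r'})^n\|F\|_p\|G\|_q,\qquad \frac1p+\frac1q=1+\frac1r.
\end{equation}
Iterating it, and using H\"older's inequality in the last step, we obtain the following. For probability densities $g_1,\dots,g_k$ on $\R^n$ and $\alpha_i\in(0,1)$ with $\sum_i\alpha_i=1$,
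\begin{equation}\label{multiyoung}
g_1^{1-\alpha_1}*\dots*g_k^{1-\alpha_k}\leq\prod_{i=1}^k\Big(\frac{\alpha_i^{\alpha_i}}{(1-\alpha_i)^{1-\alpha_i}}\Big)^{n/2}\quad\text{everywhere.}
\end{equation}

\section{Properties of the midpoint map and a transport to Gaussian surface measure}
In this section, we prove the lemmas needed for Theorem \ref{main}. Whenever $x,y\in\Sn$ are not antipodal, $z$ denotes their midpoint and $\theta=d(x,y)/2$. There is a unique $v\in z^\perp$ such that
\begin{equation}\label{coords}
x=(z+v)\cos\theta,\qquad y=(z-v)\cos\theta,\qquad |v|=\tan\theta.
\end{equation}

\begin{lemma}\label{jacobian}
The map $(z,v)\mapsto(x,y)$ is a diffeomorphism from the tangent bundle of $\Sn$ onto the set of non-antipodal pairs, and
\begin{equation*}
dx\,dy=2^n\cos^{2n}\theta\;dv\,dz.
\end{equation*}
\end{lemma}
\begin{proof}
The inverse map $z=(x+y)/|x+y|$, $v=(x-y)/|x+y|$ is smooth. Write $y$ in polar coordinates about $x$. Since the geodesic flow preserves the Liouville measure on the unit tangent bundle, we may move the base point from $x$ to $z$. With $u=v/|v|$, this gives
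\begin{equation*}
dx\,dy=2\sin^{n-1}(2\theta)\,d\theta\,du\,dz.
\end{equation*}
Now compare with $dv=\tan^{n-1}\theta\,\cos^{-2}\theta\,d\theta\,du$.
\end{proof}

\begin{lemma}\label{restriction}
Let $L$ be a convex body and $z\in\Sn$. The function $v\mapsto\phi(z+v)$ is convex on $z^\perp$. For almost every $v$, its gradient is the orthogonal projection of $T(x)$ to $z^\perp$, and its Hessian has determinant $\kappa(x)\cos^{n+2}\theta$. Here $x$ and $\theta$ are given by \eqref{coords}.
\end{lemma}
\begin{proof}
Only the determinant needs an argument. By homogeneity, $D^2\phi(z+v)=\cos\theta\,D^2\phi(x)$ and $D^2\phi(x)x=0$. The restriction of the form $D^2\phi(x)$ to $z^\perp$ is therefore the pullback of its restriction to $x^\perp$ under the orthogonal projection $z^\perp\to x^\perp$. This projection has Jacobian $\langle x,z\rangle=\cos\theta$, so the determinant is $\cos^n\theta\cdot\cos^2\theta\cdot\kappa(x)$.
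\end{proof}

The next lemma takes the place of Brenier's theorem. The existence statement is a normalized Gaussian Minkowski problem, and the argument is the variational one of \cite{HXZ}; see also \cite{FLX}. We include it because we need the value of the Gaussian volume.

\begin{lemma}\label{transport}
Let $f$ be a positive probability density on $\Sn$. There are a convex body $L\subset\R^{n+1}$ with $\gamma(L)=1/2$ and a constant $P\geq1$ such that $S_L=Pf\,dx$. In particular,
\begin{equation}\label{MA}
\kappa(x)\,G_1(T(x))=Pf(x)\qquad\text{for almost every }x\in\Sn.
\end{equation}
\end{lemma}
\begin{proof}
We minimize $\int\phi f$ among convex bodies with $\gamma(L)\geq1/2$. Each such body has the origin in its interior. Otherwise it would be a compact subset of a half-space of measure $1/2$. Hence $\phi>0$ on $\Sn$, and each $p\in L$ satisfies
\begin{equation*}
\int\phi f\geq\int\langle p,x\rangle_+f(x)\,dx\geq a|p|,
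\end{equation*}
where $a>0$ depends only on $f$. A minimizing sequence is thus bounded, and it has a subsequence converging in the Hausdorff distance. As $\gamma$ is upper semicontinuous under this convergence, the limit $L$ is a minimizer. We have $\gamma(L)=1/2$, since otherwise $L$ could be shrunk.

Suppose $\eta\in C(\Sn)$ satisfies $\int\eta\,dS_L>0$. By \eqref{variation}, $L_\delta$ is a competitor for small $\delta>0$. Its support function is at most $\phi+\delta\eta$, so minimality gives $\int\eta f\geq0$. Applying this to $\pm\eta$ plus suitable constants, we find $S_L=Pf\,dx$ with $P=S_L(\Sn)$. By \eqref{iso}, $P\geq1$.

On the set where $\phi$ is differentiable, $S_L$ equals $G_1\circ T$ times the surface area measure. Taking absolutely continuous parts gives \eqref{MA}.
\end{proof}

The following estimate is the core of the argument. It holds for arbitrary convex bodies.

\begin{lemma}\label{key}
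Let $L_1,L_2\subset\R^{n+1}$ be convex bodies, with associated functions $\phi_i,T_i,\kappa_i$. Let $a,b>0$, $t\in(0,1)$ and $\xi\in\R^{n+1}$, and let $\rho$ be a probability density on $\Sn$. Define
\begin{multline*}
R(x,y)=2^{-n}\Big(\frac at\Big)^{nt}\Big(\frac b{1-t}\Big)^{n(1-t)}\,\frac{\rho(z)\,\kappa_1(x)^t\,\kappa_2(y)^{1-t}}{\cos^{n-2}\theta}\\
\times G_1\big(aT_1(x)-bT_2(y)-\xi\big).
\end{multline*}
Then $\iint R\,dx\,dy\leq1$.
\end{lemma}
\begin{proof}
Fix $z$, and consider the convex function on $z^\perp$ given by
\begin{equation*}
\Phi_z(v)=a\,\phi_1(z+v)+b\,\phi_2(z-v)-\langle\xi,v\rangle.
\end{equation*}
By Lemma \ref{restriction}, for almost every $v$ its gradient is the projection of $aT_1(x)-bT_2(y)-\xi$ to $z^\perp$. Projection does not increase norms, so
\begin{equation*}
G_1\big(aT_1(x)-bT_2(y)-\xi\big)\leq G_1(\nabla\Phi_z(v)).
\end{equation*}
The Hessian of $\Phi_z$ has the form $aH_1+bH_2$, where $H_1$ and $H_2$ are positive semidefinite. Writing it as $t\cdot\frac atH_1+(1-t)\cdot\frac b{1-t}H_2$, we get from the concavity of $\log\det$ and Lemma \ref{restriction} that
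\begin{equation*}
\det D^2\Phi_z(v)\geq\Big(\frac at\Big)^{nt}\Big(\frac b{1-t}\Big)^{n(1-t)}\kappa_1(x)^t\,\kappa_2(y)^{1-t}\cos^{n+2}\theta.
\end{equation*}
Together, these give
\begin{equation*}
2^n\cos^{2n}\theta\;R(x,y)\leq\rho(z)\,G_1(\nabla\Phi_z(v))\det D^2\Phi_z(v).
\end{equation*}
By \eqref{area}, the integral of the right side over $v\in z^\perp$ is at most $\rho(z)$. Integrate in $z$ and use Lemma \ref{jacobian}.
\end{proof}

\section{Main result}
We now prove Theorem \ref{main}.
\begin{proof}
Let $f$ and $g$ be the densities of $X$ and $Y$. By Lemma \ref{jacobian}, $Z$ has a density $\rho$. Fix $\epsilon,t\in(0,1)$. Apply Lemma \ref{transport} to the positive densities
\begin{equation*}
(1-\epsilon)f+\epsilon/|\Sn|\quad\text{and}\quad(1-\epsilon)g+\epsilon/|\Sn|
\end{equation*}
to obtain bodies $L_1$ and $L_2$. As the constants in \eqref{MA} are at least $1$,
\begin{equation}\label{lower}
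\kappa_1\geq(1-\epsilon)(2\pi)^{n/2}e^{|T_1|^2/2}f,\qquad
\kappa_2\geq(1-\epsilon)(2\pi)^{n/2}e^{|T_2|^2/2}g.
\end{equation}
The random vectors $U_1=T_1(X)$ and $U_2=T_2(Y)$ are bounded and independent. We use Lemma \ref{key} with $a=\sqrt t$, $b=\sqrt{1-t}$ and $\xi=\E(aU_1-bU_2)$. Write $H(t)=-t\log t-(1-t)\log(1-t)$. By \eqref{lower}, almost surely,
\begin{align*}
\log\frac{R(X,Y)}{f(X)g(Y)}\geq{}&\log\rho(Z)-(1-t)\log f(X)-t\log g(Y)\\
&+\frac n2H(t)-n\log2+(n-2)\log\frac1{\cos\theta}+\log(1-\epsilon)\\
&+\frac12\Big(t|U_1|^2+(1-t)|U_2|^2-|aU_1-bU_2-\xi|^2\Big).
\end{align*}
By independence, the last line has expectation
\begin{equation*}
\frac12\big(t|\E U_1|^2+(1-t)|\E U_2|^2\big)\geq0.
\end{equation*}
By Lemma \ref{key} and \eqref{gibbs}, the left side has nonpositive expectation. Taking expectations and letting $\epsilon\to0$, we obtain
\begin{equation}\label{linear}
h(Z)\geq(1-t)h(X)+t\,h(Y)+\frac n2H(t)-n\log2+(n-2)\,\E\log\frac1{\cos\theta}.
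\end{equation}
The choice $t=N(Y)/(N(X)+N(Y))$ turns \eqref{linear} into \eqref{refined}. Since $n\geq2$, the last term is nonnegative, and \eqref{sphereEPI} follows.

It remains to see that the constant is optimal. Fix $o\in\Sn$. Let $\zeta_1,\zeta_2$ be independent standard Gaussians in $T_o\Sn$, each conditioned to lie in the ball of radius $A$ about $0$. Put $X=\exp_o(\delta\zeta_1)$ and $Y=\exp_o(\delta\zeta_2)$. As $\delta\to0$, we have $\delta^{-2}N(X)=\delta^{-2}N(Y)\to N(\zeta_1)$, and $\delta^{-1}\exp_o^{-1}Z\to(\zeta_1+\zeta_2)/2$ uniformly. Gaussians maximize entropy for a given second moment, so
\begin{equation*}
\limsup_{\delta\to0}\delta^{-2}N(Z)\leq\frac{2\pi e}{n}\,\E\Big|\frac{\zeta_1+\zeta_2}2\Big|^2\leq\pi e.
\end{equation*}
Finally, $N(\zeta_1)\to2\pi e$ as $A\to\infty$.
\end{proof}

The curvature term in \eqref{refined} also yields an inequality with a dimension-free constant. Let $D(X)=\log|\Sn|-h(X)$ be the relative entropy with respect to the uniform law.

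\begin{corollary}\label{relative}
Under the assumptions of Theorem \ref{main},
\begin{equation*}
D(Z)\leq\frac{D(X)+D(Y)}2+\frac{n-2}2\log\big(1+\langle\E X,\E Y\rangle\big)+\log2.
\end{equation*}
\end{corollary}
\begin{proof}
Take $t=1/2$ in \eqref{linear}, and apply Jensen's inequality to the logarithm of $\cos^2\theta=(1+\langle X,Y\rangle)/2$.
\end{proof}

When $X$ and $Y$ are uniform, so is $Z$, and every term above other than $\log2$ vanishes. The same example shows that the coefficient $n-2$ in \eqref{refined} cannot be raised above $n$.

\begin{remark}
Inequality \eqref{sphereEPI} holds on any Riemannian product of round spheres, of arbitrary radii and of dimensions at least two. Indeed, it is equivalent to the validity, for all $t$, of \eqref{linear} without its last term. That family of inequalities is invariant under scaling. It passes to a product $M_1\times M_2$ by the chain rule and the bound
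\begin{equation*}
h(Z^1,Z^2)\geq h(Z^1)+h(Z^2\,|\,X^1,Y^1),
\end{equation*}
because $X^2$ and $Y^2$ are independent given $(X^1,Y^1)$.
\end{remark}

\begin{remark}
If \eqref{sphereEPI} holds on a manifold $M$, then $\Ric\geq0$. Take $y=\exp_x w$ with $w$ small, and let $X$ and $Y$ be uniform on $B(x,\delta)$ and $B(y,\delta^2)$. The Jacobian of the midpoint with respect to $x$ is
\begin{equation*}
J=2^{-n}\big(1+\tfrac18\Ric(w,w)+O(|w|^3)\big).
\end{equation*}
As $\delta\to0$, the point $Z$ lies in a set of volume $(J+o(1))|B(x,\delta)|$. So \eqref{sphereEPI} forces $J\geq2^{-n}$.
\end{remark}

\section{Barycenters on manifolds of nonnegative Ricci curvature}
This section is devoted to Theorem \ref{ricci}, and we assume $\Ric\geq0$ throughout. For $x$ outside the cut locus of $y$, write $\log_yx=\exp_y^{-1}x$, and let $J(y,x)$ be the Jacobian of $\exp_y$ at $\log_yx$. The Bishop and Laplacian comparison theorems give
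\begin{equation}\label{comparison}
0<J(y,x)\leq1,\qquad \Delta_y\tfrac12d^2(x,y)\leq n.
\end{equation}

We begin with the weighted form of two lemmas of Kim and Pass \cite[Section 3]{KP}, whose proofs we recall.

\begin{lemma}\label{nocut}
A barycenter of $x_1,\dots,x_m$ lies in the cut locus of none of the $x_i$. For fixed $x_2,\dots,x_m$, the barycenter is unique for almost every $x_1$.
\end{lemma}
\begin{proof}
At a barycenter $y$, the symmetric second difference quotients of $\sum_i\lambda_id^2(x_i,\cdot)$ are nonnegative. Those of each summand are bounded above \cite[Lemma 3.12]{CMS}, and hence they are also bounded below. This is impossible at a cut point \cite[Proposition 2.5]{CMS}.

The function $c$ in \eqref{cost} is Lipschitz in $x_1$, so it is differentiable at almost every $x_1$. At such a point, it is touched from above by $\frac{\lambda_1}2d^2(\cdot,y)$ plus a constant, for any barycenter $y$. Thus $y=\exp_{x_1}(-\nabla_{x_1}c/\lambda_1)$.
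\end{proof}

The next lemma compares $h(\bar X)$ with the Euclidean bound. The error involves the mutual informations $I(X_i;\bar X)\geq0$.

\begin{lemma}\label{information}
Let $2\leq k\leq m$ and fix $x_{k+1},\dots,x_m\in M$. Let $X_1,\dots,X_k$ be independent with finite entropies, and let $\bar X$ be the barycenter of $X_1,\dots,X_k,x_{k+1},\dots,x_m$. If $\alpha_1,\dots,\alpha_k\in(0,1)$ have sum $1$, then
\begin{multline}\label{infoineq}
h(\bar X)\geq\sum_{i=1}^k\alpha_i\Big(h(X_i)+\frac n2\log\frac{\lambda_i^2}{\alpha_i}\Big)\\
+\sum_{i=1}^k(1-\alpha_i)\Big(I(X_i;\bar X)+\frac n2\log(1-\alpha_i)\Big).
\end{multline}
\end{lemma}
\begin{proof}
We first compute the joint law of the points and their barycenter. By Lemma \ref{nocut}, a barycenter $y$ satisfies
\begin{equation}\label{firstorder}
\sum_{i=1}^m\lambda_i\log_yx_i=0,\qquad K:=\sum_{i=1}^m\lambda_i\nabla_y^2\tfrac12d^2(x_i,y)\geq0.
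\end{equation}
By \eqref{comparison}, $\operatorname{tr}K\leq n$, and so $0\leq\det K\leq1$. For fixed $x_2,\dots,x_m$, the first equation in \eqref{firstorder} gives
\begin{equation*}
x_1=\exp_y\Big(-\lambda_1^{-1}\sum_{i\geq2}\lambda_i\log_yx_i\Big).
\end{equation*}
The right side is a smooth function of $y$ away from the cut loci of $x_2,\dots,x_m$. It inverts the map $x_1\mapsto y$ on the set of full measure where the barycenter is unique. Differentiating \eqref{firstorder}, we see that its Jacobian there is $\lambda_1^{-n}J(y,x_1)\det K$.

Let $f_i$ be the density of $X_i$. By the area formula, $(\bar X,X_2,\dots,X_k)$ has a density. Pass to the variables $w_i=\lambda_i\log_yx_i\in T_yM$. Then the density of $(y,w_2,\dots,w_k)$ is
\begin{equation*}
q=\det K\prod_{i=1}^k\lambda_i^{-n}f_i(x_i)J(y,x_i)
\end{equation*}
on the configurations whose unique barycenter is $y$, and it is zero elsewhere. In this formula,
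\begin{equation*}
w_1=-\sum_{i>k}\lambda_i\log_yx_i-\sum_{i=2}^kw_i,
\end{equation*}
and the first sum depends only on $y$.

In particular, $\bar X$ has a density $\rho$. Given $\bar X=y$, each $X_i$ has a conditional density $f_i(\cdot\,|\,y)$; for $i=1$, interchange the first two indices above. The conditional density of $w_i$ is then
\begin{equation*}
g_i^y(w_i)=\lambda_i^{-n}f_i(x_i\,|\,y)J(y,x_i).
\end{equation*}
Put $R=\rho(y)\prod_{i=1}^kg_i^y(w_i)^{1-\alpha_i}$. We apply \eqref{multiyoung} in each $T_yM$. This shows that the integral of $R$ in $(y,w_2,\dots,w_k)$ is at most the constant $B$ on the right side of \eqref{multiyoung}. Since $\det K\leq1$ and $J\leq1$, almost surely
\begin{equation*}
\log\frac Rq\geq\log\rho(\bar X)+\sum_{i=1}^k\alpha_i\log\frac{\lambda_i^n}{f_i(X_i)}+\sum_{i=1}^k(1-\alpha_i)\log\frac{f_i(X_i\,|\,\bar X)}{f_i(X_i)}.
\end{equation*}
Each term on the right has integrable negative part. Taking expectations and using \eqref{gibbs} gives \eqref{infoineq}.
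\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
Uniqueness follows from Lemma \ref{nocut}. In Lemma \ref{information}, take $k=m$ and $\alpha_i$ proportional to $\lambda_i^2N(X_i)$. The first sum in \eqref{infoineq} then equals $\frac n2\log\sum_i\lambda_i^2N(X_i)$. The mutual informations are nonnegative, and by convexity
\begin{equation*}
\sum_{i=1}^m(1-\alpha_i)\log(1-\alpha_i)\geq(m-1)\log\Big(1-\frac1m\Big)\geq-1.
\end{equation*}
This proves \eqref{ricciEPI}.

For \eqref{condEPI}, we keep the mutual informations. Set
\begin{equation*}
h_k=h(\bar X\,|\,X_{k+1},\dots,X_m),\qquad \delta_k=h_k-h(X_1)-\frac n2\log\frac k{m^2}.
\end{equation*}
For $k\geq2$, apply Lemma \ref{information} with $\alpha_i=1/k$ and average over $X_{k+1},\dots,X_m$. As $h_k\leq\log|M|$, all terms are finite. By exchangeability,
\begin{equation*}
I(X_i;\bar X\,|\,X_{k+1},\dots,X_m)=h_k-h_{k-1}\qquad(i\leq k).
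\end{equation*}
The averaged inequality therefore reads $\delta_k\geq(k-1)(\delta_k-\delta_{k-1})$, that is,
\begin{equation*}
(k-1)\delta_{k-1}\geq(k-2)\delta_k.
\end{equation*}
For $k=2$ this gives $\delta_1\geq0$. For $k\geq3$ it shows that $\delta_k/(k-1)$ is nonincreasing on $\{2,\dots,m\}$. By \eqref{ricciEPI}, $\delta_m/(m-1)\geq\frac n2\log(1-1/m)$. Hence $\delta_k\geq\frac n2(k-1)\log(1-1/m)$ for all $k$, which is \eqref{condEPI}.
\end{proof}

\begin{remark}
The factor $1/e$ is the price of discarding the second sum in \eqref{infoineq}, which vanishes for the Gaussian extremals in $\R^n$. The same factor occurs in the Euclidean R\'enyi entropy power inequality of Bobkov and Chistyakov \cite{BC}, which is also derived from \eqref{eucyoung}.
\end{remark}

\section{Extension to Young's inequality}
We return to the sphere. For $F,G\in L^1(\Sn)$, let $F\star G$ be the density of the image of $F(x)G(y)\,dx\,dy$ under the midpoint map. Fix $1<p,q,r<\infty$ with $1/p+1/q=1+1/r$. In $\R^n$, the corresponding operation is $2^n(F*G)(2z)$. By \eqref{eucyoung}, its norm from $L^p\times L^q$ to $L^r$ is
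\begin{equation*}
\mathbf B=2^{n/r'}(A_pA_qA_{r'})^n.
\end{equation*}

\begin{theorem}\label{young}
Let $n\geq2$, and put $\ell=(n-2)(r-1)$ and $\Gamma=11(n+1)^{1/4}$. The best constant $C$ in the inequality
\begin{equation*}
\|F\star G\|_{L^r(\Sn)}\leq C\,\|F\|_{L^p(\Sn)}\|G\|_{L^q(\Sn)}
\end{equation*}
satisfies
\begin{equation*}
\mathbf B\leq C\leq\big(1+2^{-\ell/2}\,\Gamma\big)^{1/r}\,\mathbf B.
\end{equation*}
Moreover, there is an absolute constant $C_*$ such that $C=\mathbf B$ whenever $\ell\geq C_*\log n$.
\end{theorem}

The proof uses two further results on Gaussian perimeter. The first is Ball's bound \cite{Ball}: every convex body in $\R^d$ has Gaussian perimeter at most $4d^{1/4}$. After translating and scaling, it gives, for every convex body $L\subset\R^{n+1}$, every $\xi$ and every $s>0$,
\begin{equation}\label{ball}
\int_{\Sn}\kappa(y)\,G_s(T(y)-\xi)\,dy\leq4\sqrt{2\pi}\,(n+1)^{1/4}\leq\Gamma.
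\end{equation}
With an extra weight, the constant is $1$: for every $x\in\Sn$,
\begin{equation}\label{proj}
\int_{\Sn}\kappa(y)\,G_s(T(y)-\xi)\,\langle x,y\rangle_+\,dy\leq1.
\end{equation}
Indeed, orthogonal projection to $x^\perp$ is injective on the part of $\partial L$ where $\langle x,\nu\rangle>0$. It has Jacobian $\langle x,\nu\rangle$ there, and it does not decrease $G_s$.

The second is the stability theorem of Barchiesi, Brancolini and Julin \cite{BBJ}. It states that if $\gamma(L)=1/2$, then the distance from $\int_Lp\,d\gamma(p)$ to the corresponding vector of some half-space of measure $1/2$ is at most an absolute constant times $S_L(\Sn)-1$. For the body of Lemma \ref{transport}, the divergence theorem gives
\begin{equation*}
\int_Lp\,d\gamma(p)=-\frac{P}{\sqrt{2\pi}}\int_{\Sn}xf(x)\,dx.
\end{equation*}
For such a half-space, the vector has length $1/\sqrt{2\pi}$. Thus $1-P|\int xf|$ is at most an absolute constant times $P-1$. Since $|x-e|^2=2-2\langle x,e\rangle$ for unit vectors, there are $e\in\Sn$ and an absolute constant $C_0\geq1$ such that
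\begin{equation}\label{excess}
P\int_{\Sn}|x-e|^2f(x)\,dx\leq C_0(P-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{young}]
For the lower bound, transplant compactly supported continuous functions from $\R^n$ by $\exp_o(\delta\,\cdot)$, and let $\delta\to0$ in the dual form of the inequality. In these coordinates, the midpoint map converges locally uniformly to $(x+y)/2$. Hence $C\geq\mathbf B$.

For the upper bounds, set
\begin{equation*}
\alpha_1=1/p',\qquad\alpha_2=1/q',\qquad\alpha_3=1/r,\qquad\beta_i=1-\alpha_i.
\end{equation*}
Then $\sum_i\alpha_i=1$ and $\mathbf B=2^{n\beta_3}\prod_i(\alpha_i^{\alpha_i}/\beta_i^{\beta_i})^{n/2}$. By duality, we must bound
\begin{equation*}
\mathcal I=\iint f(x)^{\beta_1}g(y)^{\beta_2}\rho(z)^{\beta_3}\,dx\,dy
\end{equation*}
for probability densities $f,g,\rho$. By approximation, we may assume that $f$ and $g$ are positive. Let $(L_1,P_1)$ and $(L_2,P_2)$ be given by Lemma \ref{transport} for $f$ and $g$. Let $R$ be as in Lemma \ref{key}, with
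\begin{equation*}
t=\alpha_2/\beta_3,\qquad a^2=t\beta_1,\qquad b^2=(1-t)\beta_2,\qquad\xi=0.
\end{equation*}
Since $\beta_1\beta_2=\alpha_3+\alpha_1\alpha_2$, the positive numbers $s,\tau$ defined by $s^2=\alpha_3/(\beta_1\beta_2)$ and $\tau^2=\alpha_1\alpha_2/(\beta_1\beta_2)$ satisfy $s^2+\tau^2=1$. By \eqref{MA}, the following two expressions therefore agree, and we call them $Q(x,y)$:
\begin{align*}
Q(x,y)&=P_1f(x)\,\kappa_2(y)\,G_s\big(T_2(y)+\tau T_1(x)\big)\\
&=P_2g(y)\,\kappa_1(x)\,G_s\big(T_1(x)+\tau T_2(y)\big).
\end{align*}

We now compute $R^{\beta_3}(Q\cos^\ell\theta)^{\alpha_3}$, using \eqref{MA} to eliminate $\kappa_1$ and $\kappa_2$. The powers of $\cos\theta$ cancel, because $\ell\alpha_3=(n-2)\beta_3$. The exponentials cancel as well, because
\begin{multline*}
\beta_3\big(t|T_1|^2+(1-t)|T_2|^2-|aT_1-bT_2|^2\big)\\
=\alpha_1\alpha_2\big(|T_1|^2+|T_2|^2\big)+2\sqrt{\alpha_1\alpha_2\beta_1\beta_2}\,\langle T_1,T_2\rangle\\
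=\alpha_3\big(s^{-2}|T_2+\tau T_1|^2-|T_2|^2\big).
\end{multline*}
The remaining numerical factor is
\begin{equation*}
2^{-n\beta_3}\Big(\frac{\beta_1}t\Big)^{n\alpha_2/2}\Big(\frac{\beta_2}{1-t}\Big)^{n\alpha_1/2}s^{-n\alpha_3}=\mathbf B^{-1}.
\end{equation*}
We obtain
\begin{equation*}
R^{\beta_3}(Q\cos^\ell\theta)^{\alpha_3}=\mathbf B^{-1}(P_1f(x))^{\beta_1}(P_2g(y))^{\beta_2}\rho(z)^{\beta_3}.
\end{equation*}
Note that $P_1,P_2\geq1$ and $\beta_1,\beta_2\geq\alpha_3$. So H\"older's inequality and Lemma \ref{key} give
\begin{equation}\label{holder}
\mathcal I\leq\mathbf B\Big(\frac{\Lambda}{P_1P_2}\Big)^{1/r},\qquad\text{where }\Lambda=\iint Q\cos^\ell\theta\,dx\,dy.
\end{equation}

It remains to estimate $\Lambda$. Put $u=\langle x,y\rangle$, so that $\cos^\ell\theta=((1+u)/2)^{\ell/2}$. By \eqref{ball} and \eqref{proj},
\begin{equation}\label{marginals}
\int Q\,dy\leq\Gamma P_1f(x),\qquad\int Q\,u_+\,dy\leq P_1f(x).
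\end{equation}
The same bounds hold for the integrals in $x$, with $P_2g(y)$ on the right. We also have
\begin{equation*}
\cos^\ell\theta\leq u_++2^{-\ell/2}.
\end{equation*}
This is clear for $u\leq0$. For $0\leq u\leq1$, it follows from convexity in $u$ if $\ell\geq2$, and from $(1+u)^{\ell/2}\leq1+u$ if $\ell\leq2$. Hence $\Lambda\leq P_1(1+2^{-\ell/2}\Gamma)$, and \eqref{holder} gives the first upper bound.

Now let $\eta=e^{-\ell/128}$, and choose $C_*$ so large that $\ell\geq C_*\log n$ implies
\begin{equation*}
\ell\geq5\quad\text{and}\quad(64C_0+1)\,\eta\,\Gamma\leq1.
\end{equation*}
We show that in this case $\Lambda\leq P_1P_2$. Since $\cos^2\theta=1-|x-y|^2/4$, we have $\cos^\ell\theta\leq\eta$ when $|x-y|\geq1/4$. Since $\ell\geq5$, convexity in $u\in[1/2,1]$ gives $\cos^\ell\theta\leq u$ when $|x-y|\leq1$.

By symmetry we may assume $P_1\leq P_2$. Let $e_1,e_2$ be the unit vectors in \eqref{excess} for $f$ and $g$, and put $E(x,y)=|x-e_1|^2+|y-e_2|^2$. By \eqref{excess} and \eqref{marginals},
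\begin{equation*}
\iint QE\leq2C_0\Gamma(P_2-1),\qquad\iint QEu_+\leq2C_0(P_2-1).
\end{equation*}
If $|e_1-e_2|\leq1/2$, then $E\geq1/8$ on the set $\{|x-y|>1\}$. Splitting the integral along this set,
\begin{equation*}
\Lambda\leq P_1+16C_0\,\eta\,\Gamma(P_2-1)\leq P_1P_2.
\end{equation*}
If $|e_1-e_2|>1/2$, then $E\geq1/32$ on the set $\{|x-y|\leq1/4\}$, and so
\begin{equation*}
\Lambda\leq\min\{P_1,\,64C_0(P_2-1)\}+\eta\,\Gamma P_1.
\end{equation*}
When $P_2-1\geq\eta\Gamma$, the right side is at most $P_1(1+\eta\Gamma)\leq P_1P_2$. When $P_2-1<\eta\Gamma$, it is at most $(64C_0+1)\eta\Gamma P_1\leq P_1P_2$. In every case \eqref{holder} gives $\mathcal I\leq\mathbf B$, completing the proof.
\end{proof}

\end{document}
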